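# Short Proofs of the Capacity Theorems for Interference Channels with Rate-Limited Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vahid, Suh and Avestimehr gave two capacity theorems for the two-user interference channel with rate-limited feedback: the capacity region of the linear deterministic model, and the sum-rate capacity of the symmetric Gaussian model to within 14.8 bits. We give short proofs of both. For the deterministic model, a single random tree code replaces block Markov encoding, binning and backward decoding. For the Gaussian model, each receiver removes the interference it can decode and describes the rest to its transmitter. This needs no lattice codes, covers all channel gains and feedback rates with one formula for the rates, and lowers the constant from 14.8 to 6. One lemma supplies the outer-bounds for both models.

## I. Introduction

Shannon showed that feedback leaves the capacity of a memoryless point-to-point channel unchanged [2]. The two-user interference channel (IC) behaves differently: Suh and Tse [3] showed that the gain from unlimited feedback can be arbitrarily large. Vahid, Suh and Avestimehr [1] determined how much of this gain survives when the feedback links have finite capacity. Their answers are Theorems 3 and 5 of [1]. We prove both without using any result of that paper.

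Under the linear deterministic model [4], the proof in [1] builds a block Markov scheme with three message parts, quantization and binning. Fourier–Motzkin elimination gives thirteen inequalities, which are then compared with the outer-bound. Here the transmitters decode nothing. They use the feedback as part of an address into a random table, and the rate split is given explicitly.

Under the Gaussian model, the proof in [1] uses lattice codes, three feedback schemes, a no-feedback scheme, time-sharing between the links, and a gap analysis over five regimes. Here we use Gaussian codebooks and distinguish only whether the direct link or the cross link is stronger. The only coding theorems we quote are the textbook random-coding and Wyner–Ziv theorems. If $\bar R$ is the expression in [1, Theorem 5], we obtain
$$\bar R-6\le C_{\sf sum}\le \bar R+1.17 .$$

**Related Work:** Ashraphijuo, Aggarwal and Wang [5] report that the Gaussian scheme of [1] misses a constant gap when $\mathsf{SNR}^{1/2}<\mathsf{INR}<\mathsf{SNR}^{2/3}$. For equal feedback rates they give nested-lattice schemes in three regimes, with a gap of about 21 bits per user in that range.

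The closest precedent for our deterministic scheme is the work of Karakus, Wang and Diggavi on intermittent feedback [6], [7]. Following the quantize-map-and-forward idea of [4], their transmitters also forward without decoding. The block Markov scheme of [6] leads to constraints of the same form as ours. Splitting an error event at the first disagreement is the usual argument for tree codes.

Message splitting is due to Han and Kobayashi [8], and placing private signals at the noise level is due to Etkin, Tse and Wang [9]. Our three Gaussian layers, and the relaying of the cooperative one, follow [1] and its predecessors [3], [10]. Lemma 2 is a form of compress-and-forward [11]. Compression with side information is used on feedback links in the deterministic part of [1] and, for broadcast channels, in [12]. The outer-bound uses the genie signals of [13], [9] and follows [3], [1]; it is shortened by step (6).

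Section II sets up the models, and Section III gives an example. Sections IV and V prove the deterministic and Gaussian theorems. Section VI concludes.

## II. Problem Formulation and Network Model

Throughout, $\{k,j\}=\{1,2\}$ and logarithms are in base 2. Transmitter $k$ sends a uniform message $W_k$ of rate $R_k$ to receiver $k$ over $N$ channel uses. The messages are independent.

Receiver $k$ has a noiseless link of capacity $C_k$ to transmitter $k$. The link carries $nC_k$ bits in $n$ uses, up to rounding. The feedback symbol $F_{k,i}$ is a function of $Y_k^{i-1}$, and the input $X_{k,i}$ is a function of $(W_k,F_k^{i-1})$. We write $C=C_1+C_2$. The capacity region is the closure of the rate pairs achievable with vanishing average error probability, and $C_{\sf sum}$ is its largest sum-rate.

Both models have the form
$$Y_{k,i}=h_{kk}X_{k,i}+V_{j,i},\qquad V_{j,i}=h_{jk}X_{j,i}+Z_{k,i}.\tag{1}$$

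**1- Linear Deterministic Interference Channel:** Signals lie in $\mathbb F_2^q$, where $q$ is the largest of four non-negative integers $n_{11},n_{12},n_{21},n_{22}$. There is no noise. The map $h_{kl}$ moves the top $n_{kl}$ bits of its argument to the lowest $n_{kl}$ levels and puts zeros above them.

**2- Symmetric Gaussian Interference Channel:** Signals are complex, and each input has average power at most 1. The noises $Z_{k,i}$ are independent $\mathcal{CN}(0,1)$ variables. The gains have arbitrary phases, with $|h_{kk}|^2=\mathsf S$ (the SNR) and $|h_{kj}|^2=\mathsf I$ (the INR).

## III. Motivating Example

Take the deterministic channel with $n_{kk}=5$, $n_{kj}=3$, $C_1=1$ and $C_2=0$. If transmitter $k$ sends $(x_k,y_k,0,p_k,p_k')$, then receiver $k$ sees
$$(x_k,\;y_k,\;x_j,\;p_k\oplus y_j,\;p_k').$$
Receiver 1 feeds back $p_1\oplus y_2$. Transmitter 1 recovers $y_2$ and sends it two slots later as its own $y_1$. Each receiver thus learns the bit that covers its private bit. The rates are $(3,4)$, one bit more in total than is possible without feedback.

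The proofs use two features of this example.

- A wrong guess about a fed-back bit leads to wrong predictions of later transmissions. A random mapping has this property too, so the transmitter need not decode.
- Given $X_1$, the output $Y_1$ contains two unknown bits, $x_2$ and $y_2$. Once the receiver deletes $x_2$, only one remains. Ordinary compression with side information then needs only one feedback bit, so no code structure is required.

## IV. Linear Deterministic Interference Channel

Put
$$a_k=(n_{kk}-n_{kj})^+,\qquad m_k=\max(n_{kk},n_{jk}),\qquad e_k=\max(a_k,n_{jk}).$$
Since $a_k+n_{kj}=\max(n_{kk},n_{kj})$, the following is Theorem 3 of [1].

**Theorem 1.** *The capacity region consists of the non-negative pairs $(R_1,R_2)$ that satisfy, for $k=1,2$,*
$$R_k\le\min\{m_k,\;a_k+n_{kj},\;n_{kk}+C_j\},\tag{2a}$$
$$R_1+R_2\le m_k+a_j,\tag{2b}$$
$$R_1+R_2\le e_1+e_2+C_1+C_2,\tag{2c}$$
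$$2R_k+R_j\le m_k+a_k+e_j+C_j.\tag{2d}$$

### A. Achievable Rate Region

Fix a pair satisfying (2), and define the common rates
$$c_k=\max\{0,\;R_k-a_k,\;R_1+R_2-a_j-e_k-C_k\}.$$

**Claim 1.** *We have $0\le c_k\le R_k$ and*
$$R_k-c_k\le a_k,\qquad R_k+c_j\le m_k,\qquad R_k-c_k+c_j\le\min\{e_k+C_k,\;a_k+n_{jk}\}.\tag{3}$$

*Proof.* Take $k=1$. By (2a), $R_2\le a_2+n_{21}\le a_2+e_1$, so $c_1\le R_1$. By definition, $R_1-c_1\le a_1$.

For the three possible values of $c_2$, the bound $R_1+c_2\le m_1$ follows from (2a), (2b) and (2d), respectively.

The bound $R_1-c_1+c_2\le e_1+C_1$ follows for the first value of $c_2$ from $R_1-c_1\le a_1\le e_1$. For the second it follows from the third term in $c_1$. For the third it follows from $R_1-c_1\le a_1$ and (2c).

Finally, $R_2-a_2\le n_{21}$ and $R_1+R_2-a_1\le m_2\le e_2+n_{21}$. Hence $c_2\le n_{21}$, which gives the last bound. ∎

**Codebook Generation:** Split $W_k$ into a common part $w_{kc}$ of rate $(c_k-\epsilon)^+$ and a private part $w_{kp}$ of rate $(R_k-c_k-\epsilon)^+$. Give each transmitter a common table and a private table, all filled with independent uniform bits.

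**Feedback Strategy:** Let $\ell_{k,i}=\lfloor iC_k\rfloor-\lfloor(i-1)C_k\rfloor$. Receiver $k$ returns the lowest $\min(\ell_{k,i},q)$ bits of $Y_{k,i}$. Transmitter $k$ subtracts its own contribution and obtains the corresponding bits of $V_{j,i}$. Call these bits $U_{j,i}$. They are available from time $i+2$.

**Encoding:** At time $i$, transmitter $k$ reads its top $n_{kj}$ bits from its common table at address $(i,w_{kc},U_j^{i-2})$. It reads its other bits from its private table at address $(i,w_{kc},w_{kp},U_j^{i-2})$.

**Decoding:** By induction on time, the two common messages determine all the $V$'s and $U$'s. Hence the triple $(w_{1c},w_{1p},w_{2c})$ determines $Y_1^N$. Receiver 1 finds a triple that reproduces its output and declares the first two entries. Receiver 2 acts symmetrically.

**Analysis of Probability of Error:** Fix the true triple and a false one in which $(w_{1c},w_{1p})$ is wrong. Compare the two runs at time $i$, conditioned on all table entries for earlier times. The addresses are then fixed. The difference between the two entries read from a table is zero if the addresses agree. Otherwise it is uniform, independently of the other tables.

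Call time $i$ *separated* if the addresses differ in both tables of user 1 and in the common table of user 2. At a separated time, the two values of $Y_{1,i}$ agree with probability $2^{-m_1}$. There are four types of false triple.

1. *Only $w_{1p}$ is wrong.* All the $V$'s agree. The outputs agree at each time with probability $2^{-a_1}$.

2. *Both common messages are wrong.* Every time is separated.

3. *$w_{1c}$ is wrong and $w_{2c}$ is right.* While the sequences $U_1$ agree, so do the sequences $V_2$. Agreement of both $Y_{1,i}$ and $U_{1,i}$ then fixes the top $n_{11}$ bits of $X_{1,i}$, and the lowest $\min(\ell_{2,i},n_{12})$ of its top $n_{12}$ bits. This has probability $2^{-\varphi(\ell_{2,i})}$, where
$$\varphi(\ell)=\min\{n_{11}+\ell,\;a_1+n_{12}\}.$$

4. *$w_{1c}$ is right, and $w_{1p},w_{2c}$ are wrong.* While the sequences $U_2$ agree, so do the sequences $V_1$. The output difference is then the sum of independent uniform vectors on the lowest $a_1$ and the lowest $n_{21}$ levels. Both $Y_{1,i}$ and $U_{2,i}$ agree exactly when these vectors are equal and vanish on the fed-back levels. Of the $2^{a_1+n_{21}}$ pairs of vectors, $2^{(\min(a_1,n_{21})-\ell_{1,i})^+}$ do so. The probability is $2^{-\psi(\ell_{1,i})}$, where
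$$\psi(\ell)=\min\{e_1+\ell,\;a_1+n_{21}\}.$$

In type 3, let $\tau$ be the first time at which $U_1$ differs, with $\tau=N+1$ if there is none. Every time $i\ge\tau+2$ is separated. The function $\varphi$ is affine on $[\lfloor C_2\rfloor,\lceil C_2\rceil]$ with slope 0 or 1, so
$$\sum_{i<\tau}\varphi(\ell_{2,i})\ge(\tau-1)\varphi(C_2)-1.$$
Summing over $\tau$, the false triple reproduces $Y_1^N$ with probability at most
$$\sum_{\tau=1}^{N+1}2^{\,1-(\tau-1)\varphi(C_2)-(N-\tau-1)^+m_1}\le 2(N+1)\,2^{-(N-2)\min\{\varphi(C_2),m_1\}}.$$
The same argument applies to type 4, with $U_2$ and $\psi(C_1)$. We obtain the following exponents per channel use.

| Type | Number of false triples, at most | Decay of the matching probability, at least |
|---|---|---|
| 1 | $R_1-c_1-\epsilon$ | $a_1$ |
| 2 | $R_1+c_2-\epsilon$ | $m_1$ |
| 3 | $R_1-\epsilon$ | $\min\{\varphi(C_2),m_1\}$ |
| 4 | $R_1-c_1+c_2-\epsilon$ | $\min\{\psi(C_1),m_1\}$ |

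The term $-\epsilon$ is valid for small $\epsilon$, because a type can occur only if it involves a message part of positive rate. By (2a) and (3), the decay exceeds the count in every row. The average error probability therefore vanishes at both receivers, and some choice of tables is reliable. Letting $\epsilon\to0$ proves achievability. ∎

### B. Outer-bound

The next lemma holds for both models. Symbols without a time index denote length-$N$ sequences. We write $h(\cdot)$ for entropy in the deterministic model and differential entropy in the Gaussian model. Put
$$z=h(Z_k),\qquad \lambda_k=h(V_k|W_j),\qquad \mu_k=h(V_k|W_j,Z_k).$$

**Lemma 1.** *For every code, $I(W_k;Y_k)$ is at most each of*
$$h(Y_k)-\lambda_j,\tag{4a}$$
$$h(Y_k|V_k,X_j)+\lambda_k-2z,\tag{4b}$$
$$h(Y_k|V_k)-z+\mu_k-\mu_j+NC_k,\tag{4c}$$
$$h(h_{kk}X_k+Z_k)-z+NC_j.\tag{4d}$$

*Proof.* By (1) and induction, $(W_k,Y_k^{i-1})$ and $(W_k,V_j^{i-1})$ determine each other, and either determines $X_{k,i}$. Take $k=1$. Applying the chain rule and subtracting the known inputs at each time gives
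$$\begin{aligned}
h(Y_1|W_1)&=\lambda_2,\\
h(Y_1,V_1|W_1)&=h(V_2,Z_2|W_1)=z+\mu_2,\\
h(Y_1,V_1|W_1,W_2)&=2z.
\end{aligned}\tag{5}$$
The first identity gives (4a). The third gives
$$I(W_1;Y_1)\le I(W_1;Y_1,V_1|W_2)=\lambda_1+h(Y_1|V_1,W_2)-2z.$$
This implies (4b), since $(V_1,W_2)$ determines $X_2$. The second identity gives
$$I(W_1;Y_1)\le I(W_1;Y_1,V_1)=h(V_1)+h(Y_1|V_1)-z-\mu_2 .$$
Now $V_1$ is a function of $(W_1,Z_2,F_1)$, and $(W_1,Z_2)$ is independent of $(W_2,Z_1)$. Hence
$$h(V_1)-\mu_1=I(V_1;W_2,Z_1)\le I(F_1;W_2,Z_1|W_1,Z_2)\le NC_1,\tag{6}$$
which proves (4c).

For (4d), let $T=h_{11}X_1+Z_1$. Since $(T,F_2,W_2)$ determines $Y_1$,
$$I(W_1;Y_1)\le I(W_1;T,F_2|W_2)\le h(T)-h(T|W_1,W_2)+NC_2 .$$
Finally, $h(T|W_1,W_2)\ge z$, because $Z_{1,i}$ is independent of $(W_1,W_2,T^{i-1},X_{1,i})$. ∎

In the deterministic model, $z=0$ and $0\le\lambda_k=\mu_k\le Nn_{kj}$. Counting undetermined levels bounds the leading entropies in (4a)–(4d) by $Nm_k$, $Na_k$, $Ne_k$ and $Nn_{kk}$. By Fano's inequality, $NR_k\le I(W_k;Y_k)+o(N)$. The bounds of Theorem 1 now follow:

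- (2a) comes from (4a), (4b) and (4d) separately.
- (2b) is (4a) for user $k$ plus (4b) for user $j$.
- (2c) is (4c) summed over both users.
- (2d) is (4a) and (4b) for user $k$, plus (4c) for user $j$.

In each of the three sums, the $\lambda$'s cancel. This completes the proof of Theorem 1. ∎

## V. Gaussian Interference Channel

The maximum sum-rate in [1, Theorem 5] is $\bar R=\min\{\bar R_a,\bar R_b,\bar R_c\}$, where
$$\begin{aligned}
\bar R_a&=2\log(1+\mathsf S)+C,\\
\bar R_b&=\log\Big(1+\frac{\mathsf S}{1+\mathsf I}\Big)+\log\big(1+\mathsf S+\mathsf I+2\sqrt{\mathsf{SI}}\big),\\
\bar R_c&=2\log\Big(1+\mathsf I+\frac{\mathsf S}{1+\mathsf I}\Big)+C.
\end{aligned}$$

### A. Outer-bound

**Theorem 2.** $C_{\sf sum}\le\min\{\bar R_a,\;\bar R_b,\;\bar R_c+2\log\frac32\}$.

*Proof.* A sequence of average power at most $P$ has entropy at most $z+N\log P$. Fano's inequality and (4d) therefore give the bound $\bar R_a$. Next let
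$$D_k=X_k-\frac{h_{kj}^*V_k}{1+\mathsf I}=\frac{X_k-h_{kj}^*Z_j}{1+\mathsf I}.$$
The noises at time $i$ are independent of the inputs at time $i$. Hence the average power of $D_k$, and the modulus of its average correlation with $X_j$, are both at most $1/(1+\mathsf I)$. It follows that
$$\begin{aligned}
h(Y_k)&\le z+N\log\big(1+\mathsf S+\mathsf I+2\sqrt{\mathsf{SI}}\big),\\
h(Y_k|V_k,X_j)\le h(h_{kk}D_k+Z_k)&\le z+N\log\Big(1+\frac{\mathsf S}{1+\mathsf I}\Big),\\
h(Y_k|V_k)\le h(h_{kk}D_k+h_{jk}X_j+Z_k)&\le z+N\log\Big(1+\mathsf I+\frac{\mathsf S+2\sqrt{\mathsf{SI}}}{1+\mathsf I}\Big).
\end{aligned}$$
Adding (4a) for user 1 and (4b) for user 2 gives $\bar R_b$. Adding (4c) for both users gives the third bound, because
$$\frac{2\sqrt{\mathsf{SI}}}{1+\mathsf I}\le\sqrt{\mathsf S}\le\frac12\Big(1+\mathsf I+\frac{\mathsf S}{1+\mathsf I}\Big).\qquad∎$$

**Remark 1.** Corollary 1 of [1] states the third bound without the term $2\log\frac32$. Its proof uses an estimate of $h(Y_1|V_1)$ that omits the cross term and fails for correlated inputs. For example, take $X_1=X_2\sim\mathcal{CN}(0,1)$, $h_{11}=3$ and $h_{12}=h_{21}=1$. Then $\mathrm{Var}(Y_1|V_1)=9$, while $1+\mathsf I+\mathsf S/(1+\mathsf I)=6.5$. We do not claim that sharper bound. The statement of [1, Theorem 5], that $C_{\sf sum}$ is within 14.8 bits of $\bar R$, does not need it.

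### B. Achievability Strategy

#### 1) Preliminaries

We use two classical results. All Gaussian variables are circularly symmetric, and error probabilities are averaged over the codebooks.

*Random coding* [14, Chs. 3–4]. On a memoryless channel, an i.i.d. codebook is decodable at every rate below the input–output mutual information. Independent Gaussian codebooks, received with powers $P_l$ in white Gaussian noise of variance $N_0$, are jointly decodable if every nonempty set $J$ of them has total rate below $\log(1+P_J/N_0)$. Here $P_J=\sum_{l\in J}P_l$.

*Wyner–Ziv coding* [15], [14, Ch. 11]. Let $(Y_i,Q_i)$ be i.i.d. jointly Gaussian pairs. For every $\rho\ge0$ and $\epsilon>0$, there are a length $n$ and a description of $Y^n$ by at most $n\rho$ bits with the following property. A decoder that knows $Q^n$ and the description estimates $Y^n$ with mean squared error at most $2^{-\rho}\,\mathrm{Var}(Y|Q)+\epsilon$ per symbol.

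**Lemma 2.** *Let $Y=Q+X+Z$ be a sum of independent i.i.d. Gaussian sequences. Here $X$ is a word from a random codebook of variance $P>0$, and $Z$ has variance $\sigma^2$. An observer of $Y$ has a link of rate $\rho$ to a decoder that knows $Q$. Then $X$ is decodable at every rate below*
$$f(\rho)=-\log\big(\delta+(1-\delta)2^{-\rho}\big),\qquad \delta=\frac{\sigma^2}{P+\sigma^2}.$$
*Moreover, $f$ is concave, $f(0)=0$, and $f(\rho)\ge\min\{\log(1/\delta),\rho\}-1$.*

*Proof.* Let $T=X+Z=Y-Q$. A Wyner–Ziv code of some length $n$ gives the decoder an estimate $\hat T$ with mean squared error at most $(P+\sigma^2)2^{-\rho}+\epsilon$. The sequence $X-(1-\delta)T$ has variance $\delta P$ and is independent of $(T,Q)$, hence of $T-\hat T$. So $(1-\delta)\hat T$ estimates $X$ with error at most
$$\Delta=\delta P+(1-\delta)P\,2^{-\rho}+\epsilon.$$
The Gaussian maximum-entropy bound gives $I(X^n;\hat T^n)\ge n\log(P/\Delta)$.

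Applying this code to successive segments of length $n$ creates a memoryless channel from $X^n$ to $\hat T^n$. Use random coding on that channel and let $\epsilon\to0$.

Concavity follows from the convexity of log-sum-exp. The last inequality holds because a sum of two terms is at most twice the larger one. ∎

#### 2) Power Splitting and Rates

Call the interference *weak* if $\mathsf I\le\mathsf S$ and *strong* otherwise. Let $p=1/(1+\mathsf I)$ in the weak case and $p=0$ in the strong case. In both cases, define
$$G=\min(\mathsf S,\mathsf I),\qquad A=1+\mathsf Sp,\qquad \beta=\frac{A}{A+G},$$
$$u=\log\frac1\beta,\qquad L=\log\frac{1+\mathsf S+\mathsf I}{A}.$$
Note that $p\le\beta\le1$, and that $L=\log(1+\mathsf I)$ in the weak case. Each transmitter sends the sum of three layers.

| Layer | Power | Rate |
|---|---|---|
| common | $1-\beta$ | $s=(\min\{u,L/2\}-1)^+$ |
| cooperative | $\beta-p$ | $t=(\min\{C-1,\;L-u-s-2\})^+$ |
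| private | $p$ | $r=\log\big(1+\frac{\mathsf Sp}{1+\mathsf Ip}\big)$ |

The definitions give
$$s>0\ \Longrightarrow\ s\le u-1,\quad 2s+t\le L-2,\tag{7}$$
$$t>0\ \Longrightarrow\ t\le C-1,\quad s+t\le L-u-2,\tag{8}$$
$$2s+t\ge\min\{2u+C,\;L\}-3.\tag{9}$$
For the second part of (7), use $s\le L/2-1$ if $t=0$, and (8) together with $s\le u$ if $t>0$. For (9), if $u\ge L/2$ then $2s\ge L-2$. Otherwise $s\ge u-1$, and (9) follows from $2s+t\ge\min\{2s+C-1,\;L-u+s-2\}$.

Split $t=t_1+t_2$ by setting $t_j=tC_k/C$, or $t_1=t_2=0$ if $C=0$. We check the decoding conditions in non-strict form and make them strict at the end.

#### 3) The Scheme

**Codebook Generation and Encoding:** Use $B$ blocks of length $N$, with an independent Gaussian codebook for every user, layer and block. In block $b$, user $k$ has a new common message of rate $s$, a new private message of rate $r$, and a new message $M_k(b)$ of rate $t_k$. Its cooperative layer carries the pair
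$$\big(M_k(b),\,M_j(b-2)\big),$$
whose second entry is learned through feedback. Outside $1\le b\le B-2$, the messages $M_k(b)$ are fixed constants.

**Decoding, First Stage:** After each block, receiver $k$ jointly decodes both common layers and the stronger cooperative layer. This is the layer of user $k$ in the weak case and that of user $j$ in the strong case. In either case, the noise and the remaining layers have total variance
$$N_0=A+G\beta\le2A.$$
Layers of rate zero are known, so we need only check sets $J$ of layers with positive rate.

- *$J$ is one common layer.* Then $N_0+P_J\ge A+G=A/\beta$. By (7),
$$\log(1+P_J/N_0)\ge u-1\ge s.$$
- *$J$ contains both common layers.* Then $N_0+P_J\ge(1-\beta)(1+\mathsf S+\mathsf I)$. By (7), $\beta<1/2$ and
$$\log(1+P_J/N_0)\ge L-2\ge2s+t.$$
- *$J$ contains the cooperative layer and at most one common layer.* Then $N_0+P_J\ge1+\beta(\mathsf S+\mathsf I)\ge\beta(1+\mathsf S+\mathsf I)$. By (8),
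$$\log(1+P_J/N_0)\ge L-u-1\ge s+t.$$

So the first stage succeeds.

**Feedback Strategy:** During block $b+1$, receiver $k$ must let transmitter $k$ learn $M_j(b)$. There is nothing to do if $t=0$, so assume $t>0$.

In the strong case, the receiver has just decoded $M_j(b)$. It sends this message directly, which is possible because $t_j\le C_k$.

In the weak case, the receiver subtracts the common layer of user $j$ from its output and uses Lemma 2. The sequence $Q=h_{kk}X_k$ is known to transmitter $k$. The codeword is the received cooperative layer of user $j$, with $P=\mathsf I(\beta-p)$. The noise, including the private layer of user $j$, has variance $\sigma^2=1+\mathsf Ip\le2$. Thus
$$\log\frac1\delta=\log\frac{1+\mathsf I\beta}{\sigma^2}\ge\log\frac{\beta(1+\mathsf I)}2=L-u-1,$$
and (8) gives $f(C)\ge t$. By concavity,
$$f(C_k)\ge\frac{C_k}{C}f(C)\ge t_j.$$
Transmitter $k$ already knows $M_k(b-2)$, so it searches a sub-codebook of rate $t_j$. It therefore decodes $M_j(b)$.

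**Decoding, Second Stage:** In the strong case there is no private layer. Receiver $k$ obtains $M_k(b)$ from the first stage of block $b+2$ and is done.

In the weak case, the first stage gives receiver $k$ the pairs $(M_k(b),M_j(b-2))$ for all $b$. After the last block it therefore knows all common and cooperative codewords of both users. It subtracts them and decodes its private layers, which have received power $\mathsf Sp$ in noise of variance $1+\mathsf Ip$. This supports rate $r$.

**Analysis of Probability of Error:** Lower each positive message rate by an arbitrarily small amount, so that all the conditions used above are strict. By continuity they remain strict when all powers are multiplied by a factor slightly below 1. A transmitter whose block would have energy above $N$ stays silent, and we count this as a failure. The power constraint then holds for every choice of codebooks.

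Consider an ideal system in which each decoding decision is replaced by the true message before it is used, and no transmitter is silenced. There the codeword indices are independent of the codebooks. The layers in each block are therefore independent i.i.d. Gaussian sequences, as assumed above. For fixed $B$, each of the finitely many decoding or power failures has probability tending to zero as $N\to\infty$.

The real system agrees with the ideal one until the first failure, so some choice of codebooks is reliable. Letting $B\to\infty$, we achieve
$$R_k=r+s+t_k,\qquad k=1,2.\tag{10}$$

### C. Gap Analysis

**Theorem 3.** *For all $\mathsf S,\mathsf I,C_1,C_2\ge0$,*
$$\bar R-6\le C_{\sf sum}\le\bar R+2\log\tfrac32 .$$
*In particular, $C_{\sf sum}$ is within 6 bits of $\bar R$, which implies [1, Theorem 5].*

*Proof.* The upper bound follows from Theorem 2. For the lower bound, note that $1+\mathsf S+\mathsf I+2\sqrt{\mathsf{SI}}\le2(1+\mathsf S+\mathsf I)$.

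In the weak case, $\bar R_c=2\log A+2u+C$ and $\bar R_b\le2\log A+L+1$. Also $r\ge\log A-1$. By (9) and (10),
$$C_{\sf sum}\ge2\log A+\min\{2u+C,L\}-5\ge\bar R-6 .$$

In the strong case, $\bar R_a=2u+C$. Also $\bar R_b\le L+2$, because $\mathsf S/(1+\mathsf I)\le1$. By (9) and (10),
$$C_{\sf sum}\ge\min\{2u+C,L\}-3\ge\bar R-5.\qquad∎$$

**Corollary 1.** *If $C_1=C_2$, the scheme is within 3.6 bits per user of the symmetric capacity, that is, of the largest $R$ with $(R,R)$ in the capacity region.*

*Proof.* The two rates in (10) are equal, and each is at least $\bar R/2-3$. The symmetric capacity is at most $C_{\sf sum}/2\le\bar R/2+\log\frac32$. ∎

The corresponding constant in [1] is 7.4.

## VI. Concluding Remarks

Both capacity theorems of [1] follow from unstructured random codes and one set of four entropy bounds. The Gaussian inner- and outer-bounds proved here are less than 7.2 bits apart in sum-rate, for every division of the feedback between the two links.

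The general bounds of [1] for the El Gamal–Costa model and for the asymmetric Gaussian region are not needed for these theorems, and we have not reproved them. The constant-gap characterization of the asymmetric Gaussian region, raised in [1], is not addressed here.
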